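\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bone}{\boldsymbol 1}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal Duffin--Schaeffer-type counterexamples]{The optimal rate of divergence in Duffin--Schaeffer-type counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

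\begin{abstract}
Chow, Hauke, Pollington and Ram\'irez showed that any function $f$ decreasing to zero with divergent series can be restricted to a set of denominators so as to violate the conclusion of Khintchine's theorem. We determine, for every such $f$, how quickly the restricted series can diverge. Writing $F$ for the partial sums of $f$, the optimal extra divergence factor has order $\log\log F$ if and only if $\log(1/f)\gg(\log\log F)^2$, and we find its exact order in all other cases too. When $qf(q)$ is non-increasing, we obtain an asymptotic formula for the least measure of a finite counterexample block, with leading constant $\pi^2/(6e^{\gamma})$.
\end{abstract}

\maketitle

\section{Introduction}

Given $\psi:\bN\to[0,\infty)$, put
\[
W(\psi)=\{\alpha\in[0,1]:\|q\alpha\|<\psi(q)\text{ for infinitely many }q\in\bN\},
\]
where $\|\cdot\|$ is the distance to the nearest integer, and let $\lam$ be Lebesgue measure. By Khintchine's theorem, a non-increasing $\psi$ has $\lam(W(\psi))=1$ as soon as $\sum\psi(q)$ diverges. An example of Duffin and Schaeffer \cite{DS} shows that this is false for general $\psi$. The correct criterion was conjectured by Catlin, and was proved in \cite[Theorem 2]{KM} together with the Duffin--Schaeffer conjecture.

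\begin{thm}[Koukoulopoulos and Maynard]\label{thmKM}
Let $\psi:\bN\to[0,\infty)$. If
\[
\sum_{d=1}^\infty\varphi(d)\sup_{q:\,d\mid q}\frac{\psi(q)}q=\infty
\]
then $\lam(W(\psi))=1$, and otherwise $\lam(W(\psi))=0$.
\end{thm}

\subsection{Main results}

Throughout, $f:\bN\to(0,\infty)$ is a function such that
\begin{equation}\label{hyp}
f\text{ is non-increasing},\qquad f(q)\to0,\qquad F(N):=\sum_{q\le N}f(q)\to\infty.
\end{equation}
The main theorem of Chow, Hauke, Pollington and Ram\'irez \cite[Theorem 1.2]{CHPR} provides a set $S\subseteq\bN$ with
\[
\sum_{q\in S}f(q)=\infty,\qquad\lam(W(f\bone_S))=0.
\]
We ask how quickly the series can diverge in such an example. Two restrictions are available in the literature. Theorem \ref{thmKM} forces $\sum_{q\in S}f(q)/\log\log q$ to converge. If $S=\{a_1<a_2<\cdots\}$, then recent work of Hauke-Treuer and Munsch \cite{HM} forces $\sum_nf(a_n)\log\log n/\log n$ to converge. We find the optimal restriction for each $f$, together with matching counterexamples.

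For $X,Y\ge1$, write $Z=\min\{X,Y\}$ and
\begin{equation}\label{defLam}
\Sigma(X,Y)=1+\sum_{k=1}^\infty\frac1{k!^2}\left(\log^+\frac{k!\,Z^{k+1}}{X^k}\right)^k,
\qquad\Lam(X,Y)=\frac Z{\Sigma(X,Y)},
\end{equation}
where $\log^+x=\max\{0,\log x\}$. Define
\[
X_q=\log(1/f(q)),\qquad Y_q=\log\log F(q),\qquad\Lam_f(q)=\Lam(X_q,Y_q).
\]
This makes sense for all large $q$, and the finitely many other $q$ are omitted from any series involving these quantities.

\begin{thm}\label{thmA}
Let $f$ satisfy \eqref{hyp}.
\begin{enumerate}[(a)]
\item If $S\subseteq\bN$ and $\sum_{q\in S}f(q)/\Lam_f(q)=\infty$, then $\lam(W(f\bone_S))=1$.
\item If $\xi:\bN\to(0,\infty)$ tends to infinity, however slowly, then there exists $S\subseteq\bN$ such that
\[
\sum_{q\in S}\frac{\xi(q)f(q)}{\Lam_f(q)}=\infty,\qquad\lam(W(f\bone_S))=0.
\]
\end{enumerate}
\end{thm}

Lemma \ref{lemSigma} shows that $\Lam_f(q)\to\infty$, so the choice $\xi=\Lam_f$ recovers \cite[Theorem 1.2]{CHPR}. The same lemma locates a phase transition:
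\begin{equation}\label{transition}
\Lam_f\asymp\log\log F\quad\Longleftrightarrow\quad\log(1/f)\gg(\log\log F)^2.
\end{equation}
The condition on the right holds whenever $f$ decays at least like a power of $q$. Here are some examples, in which $\log^{(k)}$ is the $k$-fold iterate of $x\mapsto\max\{1,\log x\}$ and $n\in\bN$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l}
f(q)&\text{order of }\Lam_f(q)\\ \hline
f_k(q):=(q\log^{(1)}q\cdots\log^{(k)}q)^{-1},\ k\ge0&\log^{(k+3)}q\\
q^{-\sigma},\ 0<\sigma<1&\log^{(2)}q\\
\exp(-(\log^{(2)}q)^{1+\beta}),\ \frac1{n+1}\le\beta<\frac1n&(\log^{(2)}q)(\log^{(3)}q)^{-n}\\
1/\log^{(1)}q&(\log^{(2)}q)(\log^{(3)}q)^{-1/4}e^{-2\sqrt{\log^{(3)}q}}
\end{array}
\]

One may also demand that the partial sums be large at every scale. For this there is a necessary and sufficient condition.

\begin{thm}\label{thmB}
Let $f$ satisfy \eqref{hyp}. Let $\Phi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\Phi(2t)\ll\Phi(t)$ for large $t$, and put $G=\Phi\circ F$. There exists $S\subseteq\bN$ such that
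\[
\lam(W(f\bone_S))=0,\qquad\sum_{q\in S,\,q\le N}f(q)\ge G(N)\quad\text{for all large }N
\]
if and only if
\begin{equation}\label{crit}
\sum_q\frac{G(q)-G(q-1)}{\Lam_f(q)}<\infty.
\end{equation}
\end{thm}

For $f(q)=1/q$, say, the partial sums of a counterexample can eventually exceed $(\log^{(3)}N)/(\log^{(4)}N)^c$ if and only if $c>1$.

In \cite[Theorem 1.3]{CHPR}, the function $f$ is only a majorant, and the support is required to have upper density $1$. The optimal form of that theorem has no phase transition.

\begin{thm}\label{thmC}
Let $f$ satisfy \eqref{hyp}.
\begin{enumerate}[(a)]
\item If $0\le\psi\le f$ and $\sum_q\psi(q)/\log\log F(q)=\infty$, then $\lam(W(\psi))=1$.
\item If $\xi:\bN\to(0,\infty)$ tends to infinity, then there exists $\psi$ with $0\le\psi\le f$, non-increasing on its support, whose support has upper density $1$, such that
\[
\sum_q\frac{\xi(q)\psi(q)}{\log\log F(q)}=\infty,\qquad\lam(W(\psi))=0.
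\]
\end{enumerate}
\end{thm}

Thus, for the Erd\H{o}s--Vaaler class $\psi(q)\ll1/q$, which motivated \cite{CHPR}, the conclusion of Khintchine's theorem is restored by the factor $\log\log\log q$ and by no factor of smaller order.

\subsection{Optimal counterexample blocks}

Let $A_q=\{\alpha\in[0,1]:\|q\alpha\|<f(q)\}$, and define
\[
\mathfrak m_f(N)=\min\Big\{\lam\Big(\bigcup_{q\in S}A_q\Big):S\subseteq\{1,\dots,N\},\ \sum_{q\in S}\lam(A_q)\ge1\Big\}.
\]
The key step \cite[Proposition 2.1]{CHPR} gives $\mathfrak m_f(N)\to0$. Under Khintchine's original monotonicity hypothesis, we find the asymptotic value. Here $\gamma$ is Euler's constant.

\begin{thm}\label{thmD}
If $f$ satisfies \eqref{hyp} and $qf(q)$ is non-increasing, then
\[
\mathfrak m_f(N)\sim\frac{\pi^2}{6e^\gamma\log\log F(N)}\qquad(N\to\infty).
\]
\end{thm}

For $f=f_k$, it is shown in \cite[Lemma 3.5]{CHPR} that $\mathfrak m_f(N)<\eps$ for some $N\le\exp^{(k+3)}(\eps^{-3000})$, when $\eps$ is small. By Theorem \ref{thmD}, the least such $N$ is
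\[
\exp^{(k+3)}\left(\Big(\frac{\pi^2}{6e^\gamma}+o(1)\Big)\frac1\eps\right).
\]

\subsection{Methods}

Theorem \ref{thmKM} reduces matters to counting the distinct fractions whose denominators lie in a set $B\subseteq[Q,2Q]$. Counts of this kind go back to Cassels \cite{Cas}, and Theorem \ref{thmKM} is used in a similar way in \cite{HM}. A set $B$ is useful for a counterexample only if it meets two constraints. It can have at most about $1/f$ elements, or else it covers too much. Its elements cannot be too rare multiplicatively, or else its dilates carry too little of the series. These constraints give the parameters $X$ and $Y$.

Our extremal sets arise from a product of many primes by deleting a prescribed number of primes from each of several ranges. As in \cite{CHPR}, the saving comes from exchanging prime factors. Sets built range by range also appear in the work of Bondarenko and Seip \cite{BS} on GCD sums. The doubly exponential ranges, the count of dyadic intervals containing a divisor, and the passage to volumes in a simplex are modelled on Ford \cite{Ford}.

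The lower bound has to hold for arbitrary $B$. We first separate the large primes, as in \cite{AEM,HM}. We then attach two short lists of primes to each $q\in B$, and show that they account for almost all coincidences $q/a=q'/a'$ in which $a$ and $a'$ have few prime factors.

\subsection*{Notation}

The letter $p$ denotes a prime, and $v_p$ is the $p$-adic valuation. We write $x^{\pm}=\max\{0,\pm x\}$. For a finite set $B\subset\bN$, put $f(B)=\sum_{q\in B}f(q)$ and
\[
\Fr(B)=\#\bigcup_{q\in B}\tfrac1q\bZ/\bZ=\sum_{d\,\mid\,q\text{ for some }q\in B}\varphi(d).
\]
Since multiplication by $x\in\bN$ is $x$-to-one on $\bQ/\bZ$, we have $\Fr(xB)=x\Fr(B)$. We also put
\[
\ell_z(q)=\sum_{p\mid q,\ p>z}\frac1p.
\]
Implied constants may depend on $f$ and $\Phi$ when these are present. Any other dependence is indicated.

\section{The divergence threshold}

In this section, we deduce Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} from the next two propositions. These are proved in \S\ref{secU} and \S\ref{secL}.

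\begin{prop}\label{propU}
Let $X,Y\ge1$. There exist $Q\in\bN$ and a set of integers $B\subseteq[Q,2Q)$ containing $Q$, none of whose elements has a prime factor exceeding $e^Y$, such that
\[
|B|\le e^X,\qquad\max B\le\exp(e^Y/10),\qquad\Fr(B)\ll\frac{Q|B|}{\Lam(X,Y)}.
\]
\end{prop}

\begin{prop}\label{propL}
Let $X,Y,Q\ge1$, and let $B\subseteq[Q,2Q]$ be a set of at most $e^X$ integers, each satisfying $\ell_{e^Y}(q)\le1$. Then
\[
\Fr(B)\gg\frac{Q|B|}{\Lam(X,Y)}.
\]
\end{prop}

Applying the second proposition to the set furnished by the first gives
\begin{equation}\label{mono}
\Lam(X,Y)\ll\Lam(X',Y')\qquad(X\le X',\ Y\le Y').
\end{equation}

\subsection{Preliminary estimates}

Nothing in this subsection depends on the two propositions. Write
\[
u=\log Z,\qquad D=\log(X/Z)\ge0,\qquad w_k=u-kD+\log k!,
\]
so that $\Sigma:=\Sigma(X,Y)=1+\sum_{k\ge1}(w_k^+)^k/k!^2$. Since $k!\ge(k/e)^k$ and $2e^2<20$,
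\begin{equation}\label{small}
\sum_{k\ge1}\frac{2^k(k^2/20+k\log k+Ck)^k}{k!^2}\ll_C1\qquad(C\ge0).
\end{equation}
When $u\ge4$, we put
\[
h=\max\Big\{2,\frac u{D+\sqrt u}\Big\}\le\sqrt u.
\]
Then
\begin{align}
w_k&\le k^2/20+k\log k&&(k>20h),\label{bigk}\\
w_k&\ge u/2\ge kh&&(1\le k<h/2).\label{smallk}
\end{align}
Indeed, if $k>20h$ then $k(D+\sqrt u)>20u$, so $kD\ge u$ or $k>19\sqrt u$. If $1\le k<h/2$ then $h=u/(D+\sqrt u)$, so $kD\le u/2$, and moreover $kh\le h^2/2\le u/2$.

\begin{lem}\label{lemSigma}
\begin{enumerate}[(a)]
\item If $X'\asymp X$ and $Y'\asymp Y$ then $\Lam(X',Y')\asymp\Lam(X,Y)$.
\item We have $\Sigma\ll1$ if and only if $Z^2\ll X$.
\item We have $\Sigma\le\Sigma(Z,Z)$. If $u\ge4$ then $\Sigma(Z,Z)\asymp u^{1/4}e^{2\sqrt u}$.
\item If $u\ge4$ and $C\ge0$ then $\sum_{k\ge1}4^{k/h}(w_k^++C(k+h))^k/k!^2\ll_C\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
If $w_k\ge k^2/20$ then $(w_k+Ck)^k\le e^{20C}w_k^k$. Using \eqref{small} for the other $k$, we get
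\begin{equation}\label{stable}
\sum_{k\ge1}\frac{(w_k^++Ck)^k}{k!^2}\ll_C\Sigma.
\end{equation}
This gives (a), as changing $X$ and $Y$ by bounded factors changes $w_k$ by $O(k)$.

If $Z^2\ll X$ then $w_k\le k\log k+O(k)$, and \eqref{small} applies. Conversely, $\Sigma\ge\log(Z^2/X)$. This proves (b).

The inequality in (c) holds because $D\ge0$. Now let $D=0$, so that $h=\sqrt u$. The terms with $k>20h$ contribute $O(1)$, by \eqref{small} and \eqref{bigk}. For the others, $w_k^k\asymp u^k\exp(k(\log k!)/u)$. The exponential factor is always $u^{O(1)}$, and it has order $\sqrt u$ if $|k-\sqrt u|\le u^{1/3}$. By Stirling's formula, $\sum_ku^k/k!^2\asymp u^{-1/4}e^{2\sqrt u}$, and the proportion of this sum coming from $|k-\sqrt u|>u^{1/3}$ decays faster than any power of $u$. This proves (c).

In (d), the terms with $k>20h$ contribute $O_C(1)$, by \eqref{small} and \eqref{bigk}. Those with $h/2\le k\le20h$ are covered by \eqref{stable}. For $k<h/2$, we have $(w_k+2Ch)^k\le e^{2C}w_k^k$ by \eqref{smallk}.
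\end{proof}

The next estimate is standard; compare \cite[\S7]{KM}.

\begin{lem}\label{lemExc}
If $z\ge1$ and $\eta>0$ then $f(\{q\le N:\ell_z(q)>\eta\})\ll F(N)e^{-\eta z}$. Consequently, $\sum f(q)$ converges when taken over those $q$ that fail to satisfy
\begin{equation}\label{typical}
\ell_{2\log F(q)}(q)\le1.
\end{equation}
\end{lem}

\begin{proof}
For every $N$,
\[
\sum_{q\le N}e^{z\ell_z(q)}\le N\prod_{p>z}\Big(1+\frac{e^{z/p}-1}p\Big)\le N\exp\Big(2z\sum_{p>z}p^{-2}\Big)\ll N.
\]
Markov's inequality and partial summation give the first assertion. Hence the $q$ with $2^j\le F(q)<2^{j+1}$ that violate \eqref{typical} contribute $O(2^j4^{-j})$, for $j\ge1$.
\end{proof}

\subsection{Full measure}

\begin{proof}[Proof of Theorem \ref{thmA}(a), assuming Proposition \ref{propL}]
By Lemma \ref{lemSigma}(c), we have $\Lam_f\to\infty$. So, by Lemma \ref{lemExc}, we may assume that every $q\in S$ is large and satisfies \eqref{typical}. Let
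\[
S_n=\{q\in S:2^{-n-1}<f(q)/q\le2^{-n}\}.
\]
Summing a geometric series for each $d$ gives
\[
\sum_d\varphi(d)\sup_{q\in S,\ d\mid q}\frac{f(q)}q\ge\frac14\sum_n2^{-n}\Fr(S_n).
\]
Suppose $S_n\ne\emptyset$, and let $Q=\min S_n$. By monotonicity, every $q\in S_n$ has $q\le2Q$, $f(q)\ge f(Q)/2$ and $F(q)\le2F(Q)$. Thus $\Lam_f(q)\asymp\Lam_f(Q)$.

If $|S_n|\le f(Q)^{-2}$, then Proposition \ref{propL} with $X=2X_Q$ and $Y=Y_Q+2$ yields
\[
2^{-n}\Fr(S_n)\gg\sum_{q\in S_n}\frac{f(q)}{\Lam_f(q)}.
\]
Otherwise, we apply it to a subset with $\lfloor f(Q)^{-2}\rfloor$ elements, and obtain $2^{-n}\Fr(S_n)\gg1/(f(Q)X_Q)\ge1$. Therefore $\sum_n2^{-n}\Fr(S_n)=\infty$, and Theorem \ref{thmKM} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(a)]
By Lemma \ref{lemExc}, the series still diverges when restricted to those $q$ that satisfy \eqref{typical}. For such $q$, Mertens' theorem gives $\varphi(q)/q\gg1/\log\log F(q)$. Hence $\sum\varphi(q)\psi(q)/q=\infty$, and Theorem \ref{thmKM} applies.
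\end{proof}

\subsection{Counterexamples}

We begin by packing dilates of a set into an interval.

\begin{lem}\label{lemPack}
Let $B\subset\bN$ be finite and non-empty, with $\max B<(T/2)\min B$, and let $V\ge\max B$. Then $[V,TV)$ contains pairwise disjoint sets $xB$, with $x\in\bN$, having $\gg V/(\max B)^2$ elements in total.
\end{lem}

\begin{proof}
There are $\gg V/\min B$ integers $x$ with $V\le x\min B\le2V$, and for these $xB\subseteq[V,TV)$. Each dilate meets at most $|B|^2$ dilates, itself included. A greedy choice therefore gives $\gg V/(|B|\min B)$ elements.
\end{proof}

\begin{lem}\label{lemBlocks}
If $t$ is large, then $\{q:t<F(q)\le200t\}$ contains a family of pairwise disjoint sets, which we call blocks, such that each block $B$ satisfies
\[
f(B)\le1,\qquad\lam\Big(\bigcup_{q\in B}A_q\Big)\ll\sum_{q\in B}\frac{f(q)}{\Lam_f(q)},
\]
and such that $\sum_Bf(B)\gg t^{4/5}$.
\end{lem}

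\begin{proof}
Put $m_i=4^if(4^i)$. Then
\[
m_i\le F(4^i),\qquad m_{i+1}\le4m_i,\qquad F(4^{i+1})-F(4^i)\le3m_i.
\]
Let $i_1$ be minimal with $F(4^{i_1})>t$, and let $i_2$ be maximal with $F(4^{i_2})\le200t$. Then $F(4^{i_1})\le4t$ and $F(4^{i_2})>50t$. Call $i\in[i_1,i_2)$ \emph{good} if $m_{i+1}\ge m_i/2$. With all sums taken over $[i_1,i_2)$, we have
\[
\frac{46t}3\le\sum_im_i\le m_{i_1}+\frac12\sum_im_i+4\sum_{i\text{ good}}m_i.
\]
As $m_{i_1}\le4t$, it follows that $\sum_{i\text{ good}}m_i\gg t$.

Let $i$ be good, and put $V=4^i$. On $[V,4V)$, we have $f(q)\asymp f(V)$ and $\Lam_f(q)\asymp\Lam_f(V)$. Proposition \ref{propU}, with $X=X_V$ and $Y=Y_V$, gives a set $B_0\subseteq[Q,2Q)$ with $|B_0|\le1/f(V)$ and $\max B_0\le F(V)^{1/10}\le V$. We take as blocks the dilates $xB_0$ supplied by Lemma \ref{lemPack} with $T=4$. Each has $f(xB_0)\le1$, and together they contribute $\gg m_it^{-1/5}$ to $\sum_Bf(B)$. Finally,
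\[
\lam\Big(\bigcup_{q\in xB_0}A_q\Big)\le\frac{2f(V)}V\,x\Fr(B_0)\ll\frac{f(V)|B_0|}{\Lam_f(V)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(b), assuming Proposition \ref{propU}]
Let $t\to\infty$ in Lemma \ref{lemBlocks}. The sum of $f/\Lam_f$ over any one block tends to zero. Its sum over all the blocks tends to infinity, since $\Lam_f\le\log\log F$. We may therefore choose finite unions of blocks $S_1,S_2,\dots$, each lying as far beyond its predecessor as we please, such that $\xi\ge2^n$ on $S_n$ and
\[
2^{-n}\le\sum_{q\in S_n}\frac{f(q)}{\Lam_f(q)}\le2^{1-n}.
\]
With $S=\bigcup_nS_n$, the required series diverges. Since $\lam(\bigcup_{q\in S_n}A_q)\ll2^{-n}$, the first Borel--Cantelli lemma gives $\lam(W(f\bone_S))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(b)]
The function $g=f/\sqrt{1+F}$ satisfies \eqref{hyp}. Its partial sums have order $\sqrt F$, and $\log(1/g)\gg\log F$. Thus $\Lam_g\asymp\log\log F$, by \eqref{transition}. Run the previous proof for $g$, and put $\psi=g$ on each $S_n$.

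We secure the density as in \cite{CHPR}. Having chosen $S_n$, with largest element $M_n$, we let $\psi$ take the constant value $\min\{g(nM_n),2^{-n}/(nM_n)\}$ on $(M_n,nM_n]$. We then choose $S_{n+1}$ beyond this interval, and so far out that $g$ is below this constant there. Elsewhere, $\psi=0$. The inserted intervals contribute at most $1$ to $\sum\psi(q)$, so $W(\psi)$ is still null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{mono}, the running maximum $\Lam^*$ of $\Lam_f$ satisfies $\Lam^*\asymp\Lam_f$. If $(H_n)$ and $(L_n)$ are non-negative and non-decreasing with $L_n\to\infty$, then
\[
\sum_n\frac{H_n-H_{n-1}}{L_n}<\infty\quad\Longleftrightarrow\quad\sum_nH_n\Big(\frac1{L_n}-\frac1{L_{n+1}}\Big)<\infty.
\]
So convergence on the left passes from $(H_n)$ to any non-negative, non-decreasing sequence that is $O(H_n+1)$. This comparison principle and Theorem \ref{thmA}(a) show that \eqref{crit} is necessary.

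Now assume \eqref{crit}. Then $G\ll\Lam^*\ll\log\log F$. For large $n$, let
\[
T_n=\{q:200^n<F(q)\le200^{n+1}\},\qquad N_n=\max T_{n-1}.
\]
By our assumption on $\Phi$, there is a constant $K$ such that $G(N)\le KG(N_n)$ for all $N\in T_{n+1}$. Starting from a large $n_0$, we use Lemma \ref{lemBlocks} to choose unions of blocks $S_n\subseteq T_n$, possibly empty, such that
\[
H_n:=f(S_{n_0})+\dots+f(S_n)\in[KG(N_n),KG(N_n)+1].
\]
This is possible because each block has $f(B)\le1$, while $G(N_n)=o(200^{4n/5})$. Put $S=\bigcup_nS_n$. For $N\in T_{n+1}$, we have $f(S\cap[1,N])\ge H_n\ge G(N)$.

By \eqref{crit}, the series $\sum_n(G(N_n)-G(N_{n-1}))/\Lam^*(N_n)$ converges. The comparison principle now gives
\[
\sum_{n>n_0}\lam\Big(\bigcup_{q\in S_n}A_q\Big)\ll\sum_{n>n_0}\frac{H_n-H_{n-1}}{\Lam^*(N_n)}<\infty,
\]
so $\lam(W(f\bone_S))=0$.
\end{proof}

\section{Sets with few fractions}\label{secU}

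In this section, we prove Proposition \ref{propU}. If $Z$ is bounded then $B=\{1\}$ will do, so we assume that $Z$ is large.

\subsection{The construction}

Let $J=\log(Z-3)$. The index $j$ runs over the real numbers $J,J-1,\dots,j_0$, where $j_0$ exceeds a large absolute constant. By Mertens' theorem, after discarding some primes if necessary, we can find a set $\cP_j$ of primes satisfying $e^{j-1}<\log p\le e^j$ such that
\[
1-O(e^{-j})\le\sum_{p\in\cP_j}\frac1{p-1}\le1.
\]
In particular $|\cP_j|\ge e^{2j}$. Let $P$ be the product of the primes in $\bigcup_j\cP_j$. By Chebyshev's bound,
\begin{equation}\label{sizeP}
\log P\le2e^{Z-3}\le e^Y/10.
\end{equation}

For a vector $\bk=(\kappa_j)$ of non-negative integers, let $\cM(\bk)$ be the set of divisors of $P$ having exactly $\kappa_j$ prime factors in $\cP_j$ for each $j$. Fix $\bk$ with $\kappa_j\le e^{2j}$ for all $j$. For another vector $\bb$ of non-negative integers, let $L(\bb)$ be the maximum, over $n\in\cM(\bk+\bb)$, of the number of intervals $[2^t,2^{t+1})$, $t\in\bZ$, that contain a divisor of $n$ lying in $\cM(\bk)$. An empty maximum is $0$, and $L(\mathbf0)=1$. Put
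\[
\Theta=\sum_{\bb}L(\bb)\prod_j\frac{\kappa_j!}{(\kappa_j+b_j)!}.
\]

\begin{lem}\label{lemAvg}
There is a non-empty set $B\subseteq\{P/m:m\in\cM(\bk)\}$, with $\max B<2\min B$, such that
\[
\Fr(B)\le\Theta\sum_{q\in B}\varphi(q),\qquad\frac{\varphi(q)}q=(1+O(e^{-j_0}))\frac{e^{j_0-1}}{Z-3}\quad(q\in B).
\]
\end{lem}

\begin{proof}
Let $B_t=\{P/m:m\in\cM(\bk),\ 2^t\le m<2^{t+1}\}$. The divisors of $P/m$ are the numbers $P/n$ with $m\mid n\mid P$, and $\varphi(P/n)=\varphi(P)/\varphi(n)$. Hence
\[
\sum_t\Fr(B_t)\le\varphi(P)\sum_{\bb}L(\bb)\sum_{n\in\cM(\bk+\bb)}\frac1{\varphi(n)}.
\]
If $\sigma_r$ is the $r$-th elementary symmetric function of the numbers $1/(p-1)$, for $p\in\cP_j$, then $(r+1)\sigma_{r+1}\le\sigma_1\sigma_r\le\sigma_r$. The right-hand side above is therefore at most
\[
\Theta\,\varphi(P)\sum_{m\in\cM(\bk)}\frac1{\varphi(m)}=\Theta\sum_t\sum_{q\in B_t}\varphi(q),
\]
so some non-empty $B_t$ satisfies the first claim. The second follows from the estimates $\log(P/\varphi(P))=J-j_0+1+O(e^{-j_0})$ and
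\[
\log\frac m{\varphi(m)}\ll\sum_je^{2j}\exp(-e^{j-1})\ll e^{-j_0}\qquad(m\in\cM(\bk)).\qedhere
\]
\end{proof}

\subsection{A sum over partitions}

For a finitely supported sequence $\bb=(b_i)_{i\ge0}$ of non-negative integers, write $|\bb|=\sum b_i$, $\bb!=\prod b_i!$ and $\langle\bb\rangle=\sum ib_i$.

\begin{lem}\label{lemPart}
If $k\in\bN$, $v\ge0$ and $1/2\le\vartheta\le1$, then
\[
\sum_{|\bb|=k}\min\Big\{\frac1{\bb!},e^{v-\vartheta\langle\bb\rangle}\Big\}\le\frac{2\vartheta^{-k}(v+14k)^k}{k!^2}+\Big(\frac23\Big)^k.
\]
\end{lem}

\begin{proof}
If $\bb!\le e^{12k}$, then the summand is at most
\[
\frac1{\bb!}\int_0^\infty e^{-s}\,\bone_{\vartheta\langle\bb\rangle\le v+12k+s}\,ds.
\]
For $y\ge0$, we have
\[
\sum_{|\bb|=k,\ \langle\bb\rangle\le y}\frac1{\bb!}=\frac{\#\{(i_1,\dots,i_k)\in\bZ_{\ge0}^k:i_1+\dots+i_k\le y\}}{k!}\le\frac{(y+k)^k}{k!^2}.
\]
Also $\int_0^\infty e^{-s}(y+s)^k\,ds\le(y+k)^k$, by the binomial theorem. So these $\bb$ contribute at most $\vartheta^{-k}(v+14k)^k/k!^2$.

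For the other $\bb$, put $\tau=k/(v+2k^2)\le1/(2k)$. As $\min\{x,y\}\le x^{1-\tau}y^\tau$, the summand is at most $e^{-5k}e^{-\tau\langle\bb\rangle/2}$. The generating function for partitions into at most $k$ parts gives
\[
\sum_{|\bb|=k}e^{-\tau\langle\bb\rangle/2}=\prod_{l=1}^k\frac1{1-e^{-\tau l/2}}\le\prod_{l=1}^k\frac3{\tau l}\le\frac{6^k(v^k+(2k^2)^k)}{k!^2}.
\]
So these $\bb$ contribute at most $v^k/k!^2+(12e^{-3})^k$, and $12e^{-3}<2/3$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{propU}}

We take $j_0\ll1$ and
\[
\mu_j=\frac X{2h}e^{-j}e^{-(J-j)/h},\qquad\kappa_j=\lfloor\min\{e^{2j},\mu_j\}\rfloor.
\]
Every $m\in\cM(\bk)$ satisfies $\log m\le\sum_j\mu_je^j\le X(h+1)/(2h)\le X$. Thus the set $B$ of Lemma \ref{lemAvg} has at most $e^X$ elements. In view of that lemma and \eqref{sizeP}, it remains to prove that $\Theta\ll\Sigma$.

Call $j$ \emph{low} if $e^{2j}\le\mu_j$, and \emph{high} otherwise. Let $n\in\cM(\bk+\bb)$ and $k=\sum_{j\text{ high}}b_j$. For a divisor $m\in\cM(\bk)$ of $n$, write $n/m=a_1a_2$, where $a_1$ and $a_2$ comprise the primes with low and high index respectively. Then
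\[
0\le\log a_1\le\sum_{j\text{ low}}b_je^j\le\prod_{j\text{ low}}e^{jb_j},\qquad0\le\log a_2\le ke^u,
\]
and there are at most $\prod_{j\text{ high}}\binom{\kappa_j+b_j}{b_j}$ possibilities for $a_2$. Hence
\[
L(\bb)\ll\Big(\prod_{j\text{ low}}e^{jb_j}\Big)\min\Big\{\prod_{j\text{ high}}\binom{\kappa_j+b_j}{b_j},\ (k+1)e^u\Big\}.
\]
Moreover $\kappa_j!/(\kappa_j+b_j)!\le(\kappa_j+1)^{-b_j}\le\min\{e^{2j},\mu_j\}^{-b_j}$. Summing over the low coordinates therefore gives a factor of at most $\prod_j(1-e^{-j})^{-1}\ll1$. We are left with
\[
\Theta\ll\sum_{\bb}\min\Big\{\frac1{\bb!},\ (k+1)e^u\prod_j\mu_j^{-b_j}\Big\},
\]
where $\bb$ now has only high coordinates. Re-index these by $i=J-j$, and put $\vartheta=1-1/h$. Then $\log\mu_j\ge D-\log(2h)+\vartheta i$. Since $h^k\le e^hk!$, we have
\[
\log(k+1)+u-kD+k\log(2h)\le w_k^++h+2k.
\]
We apply Lemma \ref{lemPart} with $v=w_k^++h+2k$, noting that $\vartheta^{-h}\le4$. By Lemma \ref{lemSigma}(d),
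\[
\Theta\ll1+\sum_{k\ge1}\frac{4^{k/h}(w_k^++16(k+h))^k}{k!^2}\ll\Sigma.
\]
This proves Proposition \ref{propU}.

\section{A lower bound for the number of fractions}\label{secL}

In this section, we prove Proposition \ref{propL}. Let $B$ be a non-empty set as in its statement.

\subsection{Reduction to a set of quotients}

Put $z=2e^Z$, $P=\prod_{p\le z}p$ and
\[
\mathcal C=\{q/a:q\in B,\ a\mid P\}\subset\bQ.
\]

\begin{lem}\label{lemQuot}
We have $\Fr(B)\gg Z^{-1}\sum_{c\in\mathcal C}c$.
\end{lem}

\begin{proof}
Factor each element of $PB$ as $sr$, where the prime factors of $s$ are at most $z$ and those of $r$ exceed $z$. Let $r_1<r_2<\cdots$ be the values of $r$ that occur, and let $B_i$ be the set of $s$ that occur with $r_i$. Let $G_i$ consist of the elements of $\frac1{r_i}\bZ/\bZ$ that lie in no $\frac1{r_j}\bZ/\bZ$ with $j<i$.

We claim that $|G_i|\gg r_i$. If $Z=Y$ then $|G_i|\ge\varphi(r_i)\gg r_i$, by our assumption on $\ell_{e^Y}$. If $Z=X$ then there are at most $z/2$ indices $j<i$, and each excludes $(r_i,r_j)\le r_i/z$ elements. This confirms the claim.

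By the Chinese remainder theorem and Mertens' theorem,
\[
P\Fr(B)=\Fr(PB)\ge\sum_i|G_i|\Fr(B_i)\gg\frac1Z\sum_i\ \sum_{d\,\mid\,s\text{ for some }s\in B_i}r_id.
\]
Every number $Pc$, for $c\in\mathcal C$, occurs as a term $r_id$ on the right.
\end{proof}

It remains to show that
\begin{equation}\label{goal}
\sum_{c\in\mathcal C}c\gg Q|B|\Sigma.
\end{equation}
As $B\subseteq\mathcal C$, we may assume that $\Sigma$ exceeds any given absolute constant. By Lemma \ref{lemSigma}(b), it follows that $u$ is large and $X\le Z^2$.

\subsection{Two lists of primes}

The next two lemmas use only that $|B|\le e^X$. The first shows that a prime at which two nearby elements differ can be attributed to one of them.

\begin{lem}\label{lemE}
Let $H\ge1$. There are sets of primes $E(q)$, for $q\in B$, such that $|E(q)|\le10HX$ and the following holds. If $q,q'\in B$ and $v_p(q)\ne v_p(q')$ for at most $H$ primes $p$, then all of these primes lie in $E(q)\cup E(q')$.
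\end{lem}

\begin{proof}
Let $d(q,r)=\#\{p:v_p(q)\ne v_p(r)\}$, which is a metric. Let $\pi_q$ be the probability measure on $B$ for which $\pi_q(r)$ is proportional to $e^{-d(q,r)/H}$. The normalising sum is at least $1$, so $e^{d(q,r)/H}$ has mean at most $|B|$. By Jensen's inequality, $d(q,r)$ has mean at most $HX$. Hence
\[
E(q):=\big\{p:\pi_q(\{r:v_p(r)\ne v_p(q)\})\ge1/10\big\}
\]
has at most $10HX$ elements.

If $d(q,q')\le H$ then $\pi_q\le e^2\pi_{q'}$. Suppose also that $v_p(q)\ne v_p(q')$ for some $p\notin E(q)\cup E(q')$. Then the set $\{r:v_p(r)=v_p(q)\}$ has $\pi_q$-measure above $9/10$ and $\pi_{q'}$-measure below $1/10$. This is impossible, as $e^2<9$.
\end{proof}

The second list obeys a stronger size bound, at the price of a sparse set of exceptions.

\begin{lem}\label{lemR}
There are sets of primes $R(q)$, for $q\in B$, such that $\sum_{p\in R(q)}\log p\le2X$ and, for every positive $c\in\bQ$ and every $y\ge2$,
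\[
\sum_{\substack{p>y\\c/p\in B,\ p\notin R(c/p)}}\frac1p\ll\frac X{\sqrt y}.
\]
\end{lem}

\begin{proof}
Let $n_t(c)$ be the number of $q\in B$ such that $v_p(q)=v_p(c)$ for all $p>t$. This is non-decreasing in $t$, and at most $e^X$. Put
\[
R(q)=\{p:n_p(q)>\sqrt p\,n_{p-1}(q)\}.
\]
As $n_1(q)=1$, telescoping gives $\prod_{p\in R(q)}\sqrt p\le e^X$.

Suppose $q=c/p\in B$ and $p\notin R(q)$. Then $n_p(c)=n_p(q)\ge1$. The sets counted by $n_{p-1}(c)$ and $n_{p-1}(q)$ are disjoint subsets of the set counted by $n_p(c)$, so
\[
n_{p-1}(c)\le(1-p^{-1/2})\,n_p(c).
\]
For a given $c$, there are consequently at most $1+X\sqrt t$ such primes $p\le t$. Partial summation completes the proof.
\end{proof}

\subsection{Admissible vectors}

Let $C_0$ be a large absolute constant, to be fixed in \S\ref{secEnd}, and put $\Delta=D-\log h$. For $1\le k\le20h$, we call $\bx\in[0,\infty)^k$ \emph{admissible} if
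\begin{equation}\label{adm}
\min_{l\in I}x_l+\sum_{l\in I}(\Delta+x_l)\le u-C_0h\qquad(\emptyset\ne I\subseteq\{1,\dots,k\}).
\end{equation}
Let $V_k$ be the number of admissible vectors in $\bZ^k$.

\begin{lem}\label{lemVol}
If $\Sigma$ is sufficiently large in terms of $C_0$, then $\sum_{k\le20h}V_k/k!\gg_{C_0}\Sigma$.
\end{lem}

\begin{proof}
Put $C_1=C_0+100$. By \eqref{small} and \eqref{bigk}, all but $O_{C_0}(1)$ of $\Sigma$ comes from those $k\le20h$ for which $w_k\ge\max\{k^2/20,4C_1k\}$. It suffices to prove that $V_k\gg_{C_0}w_k^k/k!$ for each such $k$. Using \eqref{smallk} when $k<h/2$, we see that
\begin{equation}\label{relevant}
w_k\ge kh/40,\qquad w_k\ge2C_1h.
\end{equation}
Admissibility is preserved when coordinates are decreased, so $V_k$ is at least the volume of the set of admissible vectors.

Let $s>0$, and let $\bx$ be uniformly distributed on the simplex $\{\bx\in[0,\infty)^k:\sum x_l\le ks\}$. We can write $x_l=ks\,\xi_l/(\xi_0+\dots+\xi_k)$, with independent standard exponential variables $\xi_0,\dots,\xi_k$. Since $e^{-1}-e^{-2}>1/5$, the law of large numbers gives an absolute constant $k_0\ge2$ such that, with probability at least $3/4$:
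\begin{itemize}
\item[(i)] if $k\ge k_0$, then at least $k/5$ of the $x_l$ lie in $[s,2s]$, and $\max x_l\le ks/10$.
\end{itemize}
We now define $s$ by
\[
(k+k_0)s=w_k-C_1h.
\]
By \eqref{relevant}, we have $s\gg h$ and $(ks)^k\gg_{C_0}w_k^k$. If $\Delta<0$ then $D<\log h$, so $h\ge\sqrt u/2$ is large, while $|\Delta|\le\log h$. In all cases, therefore, $\Delta^-\le\min\{\sqrt s,s/2\}$. Each $x_l$ has density at most $1/s$, so $(\Delta+x_l)^-$ has mean at most $1/2$. Hence, with probability at least $3/4$:
\begin{itemize}
\item[(ii)] $\sum_l(\Delta+x_l)^-\le2k$.
\end{itemize}

Assume (i) and (ii). We claim that, for non-empty $I$,
\[
\min_{l\in I}x_l-\sum_{l\notin I}(\Delta+x_l)\le k_0s+2k.
\]
This follows from (ii) if the minimum is at most $k_0s$. Otherwise $k>k_0$, and the indices with $x_l\in[s,2s]$ lie outside $I$. They contribute at least $(k/5)(s/2)\ge\max x_l$ to the sum, and the claim again follows from (ii).

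As $k\le20h$, the left-hand side of \eqref{adm} is thus at most
\[
k\Delta+(k+k_0)s+2k=u+\log(k!/h^k)-C_1h+2k\le u+60h-C_1h+40h=u-C_0h.
\]
So at least half of the simplex is admissible, and $V_k\ge(ks)^k/(2\,k!)$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{propL}}\label{secEnd}

Take the lists $E(q)$ with $H=40h$, and the lists $R(q)$. For squarefree $b$, put
\[
\nu(b)=\prod_{p\mid b}\frac{h\log p}X.
\]
Let $q\in B$, and let $a$ be an odd divisor of $P$ with at most $20h$ prime factors. We call the pair $(q,a)$ \emph{good} if none of the following holds.
\begin{enumerate}[(1)]
\item Some prime factor of $a$ lies in $E(q)$.
\item There exist $b\mid a$, a prime $p\mid b$, and a product $b'$ of at most $20h$ distinct primes from $E(q)$, such that $qb'/b\in B$ and $p\notin R(qb'/b)$.
\item There exist $b\mid a$ with $b>1$, and a product $b'$ of distinct primes from $R(q)$, such that $\nu(b')\ge\nu(b)$ and $b'/2\le b\le2b'$.
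\end{enumerate}

\begin{lem}\label{lemDistinct}
Distinct good pairs $(q,a)$ give distinct quotients $q/a$.
\end{lem}

\begin{proof}
Suppose $q/a=q'/a'$ for two distinct good pairs. Put $b=a/(a,a')$ and $b'=a'/(a,a')$, so that $q'=qb'/b$. The numbers $b$ and $b'$ are odd and distinct, with ratio in $[1/2,2]$, so both exceed $1$. The valuations of $q$ and $q'$ differ exactly at the primes dividing $bb'$, of which there are at most $40h$.

Since (1) fails for both pairs, Lemma \ref{lemE} shows that the prime factors of $b'$ lie in $E(q)$, and that those of $b$ lie in $E(q')$. Since (2) fails for both pairs, the prime factors of $b$ lie in $R(q')$, and those of $b'$ lie in $R(q)$. By symmetry, we may assume that $\nu(b')\ge\nu(b)$. Then (3) holds for $(q,a)$, a contradiction.
\end{proof}

\begin{lem}\label{lemGood}
If $C_0$ is a sufficiently large absolute constant, then for every $q\in B$,
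\[
\sum_{a:\ (q,a)\text{ good}}\frac1a\gg\sum_{k\le20h}\frac{V_k}{k!}.
\]
\end{lem}

\begin{proof}
Fix an admissible $\bx\in\bZ^k$. Choose primes $p_1,\dots,p_k$ independently, where $p_l$ is drawn from the range
\[
e^{u-x_l-1}<\log p\le e^{u-x_l}
\]
with probability proportional to $1/p$. Taking $I=\{l\}$ in \eqref{adm} gives $2x_l\le u+\log h$, so all these primes exceed $y:=\exp(Z^{1/3})$. The sum of $1/p$ over each range is $1+O(Z^{-1/3})$, and so the product of the $k$ normalising sums is $1+o(1)$ as $u\to\infty$. Each $a$ arises from at most $k!$ tuples, over all $\bx$. It therefore suffices to show that, with probability at least $1/2$, the $p_l$ are distinct and $(q,p_1\cdots p_k)$ is good.

The probability that two of the primes coincide, or that (1) holds, is $O(h^2X/y)=o(1)$.

For (2), write $b=\prod_{l\in I}p_l$ and $p=p_{l_0}$. There are at most $k2^k(1+400hX)^{20h}=\exp(O(u^{3/2}))$ choices of $(I,l_0,b')$, since $X\le Z^2$. For each choice, condition on all primes other than $p_{l_0}$. This determines $c=qb'p_{l_0}/b$, and Lemma \ref{lemR} bounds the conditional probability by $O(X/\sqrt y)$. So (2) has probability $o(1)$.

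For (3), fix a non-empty set $I$, and let $b=\prod_{l\in I}p_l$. Then
\[
\nu(b)\ge\nu_I:=\exp\Big(-\sum_{l\in I}(\Delta+x_l+1)\Big).
\]
The number of products $b'$ of distinct primes from $R(q)$ with $\nu(b')\ge\nu_I$ is at most
\[
\frac1{\nu_I}\prod_{p\in R(q)}\Big(1+\frac{h\log p}X\Big)\le\exp\Big(22h+\sum_{l\in I}(\Delta+x_l)\Big).
\]
Fix such a $b'$, choose $l_0\in I$ with $x_{l_0}$ minimal, and condition on the other primes. The inequalities $b'/2\le b\le2b'$ confine $p_{l_0}$ to an interval of the form $[t,4t]$. By Chebyshev's bound, this has probability $O(e^{x_{l_0}-u})$. In view of \eqref{adm}, the probability of (3) is $O(2^{20h}e^{(22-C_0)h})$, with an absolute implied constant. This is below $1/4$ when $C_0$ is large.
\end{proof}

Lemmas \ref{lemVol}, \ref{lemDistinct} and \ref{lemGood} give
\[
\sum_{c\in\mathcal C}c\ge\sum_{(q,a)\text{ good}}\frac qa\gg Q|B|\Sigma.
\]
This is \eqref{goal}. Proposition \ref{propL} is proved, and with it Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.

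\section{Optimal counterexample blocks}

In this section, we prove Theorem \ref{thmD}. Write $g(q)=qf(q)$ and $Y=\log\log F(N)$. We fix a small $\eta>0$, and let $N\to\infty$.

\subsection{The upper bound}

For $B\subset\bN$, let $s_B(d)$ be the least multiple of $d$ in $B$, or $\infty$ if there is none. Put
\[
\cD(B)=\sum_d\frac{\varphi(d)}{s_B(d)^2},\qquad\rho(B)=\cD(B)\Big/\sum_{q\in B}\frac1q.
\]
If every element of $B'$ is coprime to every element of $B''$, then the product set satisfies $\rho(B'B'')=\rho(B')\rho(B'')$. For $\theta>0$, the set of $\alpha\in[0,1]$ such that $\|q\alpha\|<\theta/q$ for some $q\in B$ has measure at most $2\theta\cD(B)$. As $\alpha\mapsto x\alpha$ preserves measure modulo $1$, it follows that
\begin{equation}\label{rho}
\lam\Big(\bigcup_{q\in xB}A_q\Big)\le2\rho(B)\sum_{q\in xB}\frac{g(x\min B)}q\qquad(x\in\bN).
\end{equation}
The factor $\zeta(2)=\pi^2/6$ comes from the small primes.

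\begin{lem}\label{lemSmooth}
For $z_0\ge2$, there is a finite set $B''$ of $z_0$-smooth numbers such that
\[
\rho(B'')\le(1+\eta)\zeta(2)\prod_{p\le z_0}(1-1/p).
\]
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of $z_0$-smooth numbers, and let $\mathcal S_y=\mathcal S\cap[y,\infty)$. Since $s_{\mathcal S_y}(d)\ge d\lceil y/d\rceil$, for $0<\delta<1$ we have
\[
\int_0^\infty\cD(\mathcal S_y)\frac{dy}{y^\delta}\le\sum_{d\in\mathcal S}\frac{\varphi(d)}{d^{1+\delta}}\int_0^\infty\frac{dt}{t^\delta\lceil t\rceil^2}\le\frac{\zeta(2)}{1-\delta}\prod_{p\le z_0}(1-p^{-1-\delta})\sum_{d\in\mathcal S}d^{-\delta}.
\]
On the other hand,
\[
\int_0^\infty\Big(\sum_{q\in\mathcal S_y}\frac1q\Big)\frac{dy}{y^\delta}=\frac1{1-\delta}\sum_{q\in\mathcal S}q^{-\delta}<\infty.
\]
So $\rho(\mathcal S_y)\le\zeta(2)\prod_{p\le z_0}(1-p^{-1-\delta})$ for some $y$. Take $\delta$ small, and let $B''$ be a long initial segment of $\mathcal S_y$.
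\end{proof}

For the large primes, we apply Lemma \ref{lemAvg} with $Z=Y$, with $e^{-j_0}\asymp\eta$, and with $\kappa_j=\lfloor e^{2j}\rfloor$. Now $L(\mathbf0)=1$ and $L(\bb)\ll\prod_je^{jb_j}$, so $\Theta=1+O(\eta)$. The resulting set $B'$ lies in a dyadic interval, so
\[
\cD(B')\le\sum_{q\in B'}\frac{\varphi(q)}{q^2}+\frac{\Fr(B')-\sum_{q\in B'}\varphi(q)}{(\min B')^2}\le(1+O(\eta))\sum_{q\in B'}\frac{\varphi(q)}{q^2}.
\]
With $z_0=\exp(e^{j_0-1})$, this gives $\rho(B')\le(1+O(\eta))(\log z_0)/Y$. The elements of $B'$ have no prime factor up to $z_0$. Let $B=B'B''$, with $B''$ from Lemma \ref{lemSmooth}. By Mertens' theorem,
\[
\rho(B)\le(1+O(\eta))\frac{\zeta(2)e^{-\gamma}}Y.
\]
As $z_0\ll_\eta1$, we have $\max B\ll_\eta F(N)^{1/10}$ by \eqref{sizeP}, and $\max B<(T/2)\min B$ for some integer $T$ depending only on $\eta$.

Put $g_i=g(T^i)$. Call $i$ \emph{good} if $F(N)\le T^i\le N/T$ and $g_{i+1}\ge(1-\eta)g_i$. By telescoping, the indices violating the last inequality have $\sum g_i\le g_0/\eta$. Those with $T^i<F(N)$ have $\sum g_i\ll\log F(N)$. Since $F(N)\ll_\eta1+\sum_{T^i\le N/T}g_i$, we conclude that $\sum_{i\text{ good}}g_i\gg_\eta F(N)$.

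Lemma \ref{lemPack}, applied with $V=T^i$ for each good $i$, supplies pairwise disjoint dilates $xB\subseteq[1,N]$ with $\sum_xf(xB)\gg_\eta F(N)^{4/5}$. Each has $f(xB)\ll|B|/F(N)=o(1)$. Some union $S$ of these dilates therefore has $1\le\sum_{q\in S}\lam(A_q)=2f(S)\le1+o(1)$. By \eqref{rho},
\[
\mathfrak m_f(N)\le\frac{2\rho(B)f(S)}{1-\eta}\le(1+O(\eta))\frac{\zeta(2)e^{-\gamma}}Y.
\]

\subsection{The lower bound}

We need two published estimates. Let $\psi:\bN\to[0,1/2]$ have finite support. Let $A'_d$ be the set of $\alpha\in[0,1]$ such that $|d\alpha-a|<\psi(d)$ for some integer $a$ coprime to $d$. Then $\lam(A'_d)=2\mu_d$, where $\mu_d=\varphi(d)\psi(d)/d$. Put
\[
M(d,r)=\frac{\max\{r\psi(d),d\psi(r)\}}{(d,r)},\qquad L_t(d,r)=\sum_{\substack{p\mid dr/(d,r)^2\\p\ge t}}\frac1p.
\]
The overlap estimate of Pollington and Vaughan \cite{PV}, see also \cite[Lemma 5.3]{KM}, states that
\begin{equation}\label{PV}
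\lam(A'_d\cap A'_r)\ll\mu_d\mu_r\prod_{\substack{p\mid dr/(d,r)^2\\p>M(d,r)}}\Big(1+\frac1p\Big)\le\psi(d)\psi(r)\qquad(d\ne r).
\end{equation}
By \cite[Proposition 5.4]{KM}, if $1\le\sum_d\mu_d\le2$ and $t\ge1$, then
\begin{equation}\label{KMbil}
\sum_{\substack{M(d,r)\le t\\L_t(d,r)\ge10}}\mu_d\mu_r\ll\frac1t.
\end{equation}

\begin{lem}\label{lemDisj}
If $\mu:=\sum_d\mu_d\in(0,1/2]$ and $\psi\le\mu/2$, then
\[
\lam\Big(\bigcup_dA'_d\Big)\ge2\mu-O(\mu^2\log(1/\mu)).
\]
\end{lem}

\begin{proof}
For $d\ne r$, write $M=M(d,r)$, and let $t\ge2$ be the least power of two such that $t\ge M/\mu$ and $L_t(d,r)<10$. By Mertens' theorem, the product in \eqref{PV} is $O(1+\log t/\log(M+2))$. If $t\le\max\{2,2M/\mu\}$, then this is $O(\log(1/\mu))$. Otherwise $M/\mu\le t/2$ and $L_{t/2}(d,r)\ge10$. By \eqref{KMbil} for the function $\psi/\mu$, the pairs of this second kind with a given $t$ have $\sum\mu_d\mu_r\ll\mu^2/t$. Hence
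\[
\sum_{d\ne r}\lam(A'_d\cap A'_r)\ll\mu^2\log(1/\mu)+\mu^2\sum_{n\ge1}n2^{-n},
\]
and Bonferroni's inequality completes the proof.
\end{proof}

Let $S$ attain the minimum $\mathfrak m_f(N)$. By the upper bound, $\mathfrak m_f(N)\ll1/Y$, so $\lam(A_q)=2f(q)\ll1/Y$ for all $q\in S$.

We have $f(S\cap[1,Y^2])\le Y^{-1/2}$. Otherwise, some subset of $S\cap[1,Y^2]$ would have $\sum f(q)\asymp Y^{-1/2}$. As $\varphi(q)/q\gg1/\log Y$ on this subset, \eqref{PV} and Bonferroni's inequality would give $\mathfrak m_f(N)\gg Y^{-1/2}/\log Y$, which is false. Put $z=Y\log F(N)$ and
\[
S'=\{q\in S:q>Y^2,\ \ell_z(q)\le\eta\}.
\]
By Lemma \ref{lemExc}, we now have $f(S')\ge1/2-o(1)$. Moreover, $f\ll Y^{-2}$ on $S'$.

Let $c_m=m^{-2}-(m+1)^{-2}$, so that $\sum_mmc_m=\zeta(2)$. Fix $K$ with $\sum_{m\le K}mc_m\ge\zeta(2)-\eta$, and put $H=K!$. Define
\[
\psi(d)=d\max\Big\{\frac{f(q)}{Hq}:q\in S',\ d\mid Hq\Big\}\ll Y^{-2},
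\]
where an empty maximum is $0$. If $\alpha\in\bigcup_dA'_d$ then $H\alpha\in\bigcup_{q\in S'}A_q$ modulo $1$, so $\lam(\bigcup_dA'_d)\le\mathfrak m_f(N)$.

Suppose $\psi(d)>0$, and let $m_0$ be minimal with $dm_0/H\in S'$. Since $g$ is non-increasing and $m_0^{-2}=\sum_{m\ge m_0}c_m$,
\[
\frac{\psi(d)}d=\frac{Hg(dm_0/H)}{d^2m_0^2}\ge\frac H{d^2}\sum_{m:\ dm/H\in S'}c_m\,g(dm/H).
\]
We multiply by $\varphi(d)$ and sum over $d$, keeping only the terms with $d=Hq/m$, where $q\in S'$ and $m\le K$. For these,
\[
\frac{\varphi(d)}d\ge\frac{\varphi(Hq)}{Hq}\ge(1-\eta)\prod_{p\le z}\Big(1-\frac1p\Big)=(1-\eta+o(1))\frac{e^{-\gamma}}Y.
\]
Consequently,
\[
2\sum_d\mu_d\ge(1-\eta+o(1))\frac{2e^{-\gamma}f(S')}Y\sum_{m\le K}mc_m\ge(1-3\eta)\frac{\zeta(2)e^{-\gamma}}Y.
\]
Multiply $\psi$ by a constant in $(0,1]$ so that the two outer expressions become equal. Then $\mu\asymp1/Y$ and $\psi\le\mu/2$, so Lemma \ref{lemDisj} gives
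\[
\mathfrak m_f(N)\ge(1-3\eta-o(1))\frac{\zeta(2)e^{-\gamma}}Y.
\]
Letting $\eta\to0$ in the two bounds completes the proof of Theorem \ref{thmD}.

\end{document}
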